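\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=black,citecolor=blue}
\numberwithin{equation}{subsection}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\M}{{\rm M}}
\newcommand{\spl}{{\rm spl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\br}{\breve}

\begin{document}
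\title[Irreducible components of basic loci]{Irreducible components of basic loci and vertices of the Bruhat--Tits building}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, at every parahoric level, the stabilizer of each irreducible component of a basic Rapoport--Zink space is a maximal parahoric subgroup. This subgroup is special when the cocharacter is regular. For the ramified unitary splitting Rapoport--Zink spaces of any signature and vertex level, we determine the types of the resulting vertex lattices, apart from at most two explicit orbits in the largest signatures. The main tool is a gate property of the generic point of a component in the building.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{}
In the known descriptions of the basic locus of a Shimura variety, the irreducible components are attached to vertex lattices, that is, to vertices of a Bruhat--Tits building. This is how components are counted, compared with special cycles, and related to automorphic forms on a definite inner form. In this paper we show that this feature holds for all groups, all signatures and all parahoric levels.

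For unitary groups of signature $(n-1,1)$ it was found by Vollaard--Wedhorn \cite{VW} at inert primes, and by Rapoport--Terstiege--Wilson \cite{RTW} and He--Luo--Shi \cite{HLS} at ramified primes. Zachos--Zhao \cite{ZZ} obtained it for the ramified splitting Rapoport--Zink (RZ) spaces with vertex level, and they point to higher signatures and deeper levels as the next cases. All these results come from a Bruhat--Tits stratification. The data which admit such a stratification were classified by G\"ortz--He--Nie \cite{GHN}, and they form a short list. For unitary groups of signature $(2,2)$ and $(n-2,2)$, see Oki \cite{Oki} and Fox--Imai \cite{FI}.

For general data, the known results mostly concern very special level. Zhou--Zhu \cite{ZhZh} showed that the stabilizer of a component is some parahoric subgroup. He--Zhou--Zhu \cite{HZZ} and Nie \cite{Nie}, following Xiao--Zhu \cite{XZ}, proved X.~Zhu's conjecture that at hyperspecial level it is a very special one. Van den Hove \cite{vdH} studied the components of splitting models over a very special level. At Iwahori level, He--Nie--Yu \cite{HNY} treated elements with finite Coxeter part, and Sadhukhan \cite{Sa} counted orbits of top-dimensional components for split groups.

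At a general level the basic locus is not equidimensional, as one already sees in \cite{HLS,ZZ}. Arguments based on point counts or on Mirkovi\'c--Vilonen cycles then miss the smaller components. Our argument takes place in the building and applies to components of every dimension.

\subsection{}\label{Results}
We now state the results. Let $F_0$ be a $p$-adic field with residue field $k=\mathbb F_q$. Let $\br F_0$ be the completed maximal unramified extension, with Frobenius $\sigma$. Let $G$ be a connected reductive group over $F_0$ with simple adjoint group; the general case follows by taking products. Let $\mu$ be a non-central conjugacy class of cocharacters, $K$ a standard parahoric subgroup, and $b\in B(G,\mu)$. The perfect scheme
\[
X(\mu,b)_K=\{g\in G(\br F_0)/\br K \mid g^{-1}b\sigma(g)\in \br K\,{\rm Adm}(\mu)\,\br K\}
\]
has an action of $J(F_0)$, where $J$ is the $\sigma$-centralizer of $b$. When the datum comes from an RZ space, $X(\mu,b)_K$ is the perfection of its reduced locus.

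\begin{Theorem}\label{ThmA}
Let $b$ be basic. The stabilizer in $J(F_0)$ of every irreducible component of $X(\mu,b)_K$ is a maximal parahoric subgroup.
\end{Theorem}

Thus there is a canonical equivariant map from the set of components to the set of vertices of the building of $J$. Under RZ uniformization, the components of the basic locus of a Shimura variety are therefore parametrized by class sets whose level at $p$ is maximal parahoric, whatever $K$ is.

We call $\mu$ \emph{regular} if its image in the inertial coinvariants of the cocharacter lattice is orthogonal to no root of $G$ over $\br F_0$. In this case Zhu's conjecture extends to all levels.

\begin{Theorem}\label{ThmB}
Let $\mu$ be regular, let $K$ be any parahoric subgroup, and let $Z$ be an irreducible component of $X(\mu,b)_K$.
\begin{enumerate}
\item If $b$ is basic, the stabilizer of $Z$ is a special parahoric subgroup of $J(F_0)$.
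\item If $G$ is adjoint and unramified and $b$ is arbitrary, the stabilizer of $Z$ is very special, that is, a parahoric subgroup of maximal volume.
\end{enumerate}
\end{Theorem}

We prove part (1) directly. Part (2) is proved by reduction to hyperspecial level, where we use \cite{HZZ} and \cite{Ta}.

The method also applies to equivariant modifications of local models, and in particular to splitting models. Let $p$ be odd and let $F/F_0$ be a ramified quadratic extension. Let $n\geq 3$, $0\leq h<n/2$ and $1\leq s\leq n/2$. Denote by $\calN^\spl$ the splitting RZ space of signature $(n-s,s)$ whose level is a vertex lattice of type $2h$ (see \S\ref{Lattices}). Let $C$ be the hermitian space of its supersingular framing object, and let $m'$ be the Witt index of $C$. The vertex lattices of $C$ have types $0,2,\dots,2m'$. Let $J^0\subset {\rm U}(C)(F_0)$ be the kernel of the Kottwitz map.

\begin{Theorem}\label{ThmC}
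Let $Z$ be an irreducible component of $\calN^\spl_{\rm red}$. Its stabilizer in $J^0$ is the parahoric subgroup of a unique vertex lattice $\Lambda\subset C$. If $\Lambda$ has type $2t$, then one of the following holds, up to perfection.
\begin{enumerate}
\item $t=0$ or $t=m'$.
\item $t=h$, and $Z$ is the Grassmannian $\Gr(s,n)$ over the worst point given by $\Lambda$.
\item $n>2m'$ and $m'\leq t+h\leq s$, and $Z$ is birational to a Grassmannian bundle over an explicit Schubert variety.
\end{enumerate}
The components not covered by {\rm (1)} and {\rm (2)} form at most two ${\rm U}(C)(F_0)$-orbits. Each of the values $t=0$, $t=h$, $t=m'$ occurs. In particular, if $s<m'$ or $n=2m'$, the types that occur are exactly $0$, $2h$ and $2m'$.
\end{Theorem}

For $s=1$ this agrees with \cite{ZZ}. We do not determine how many orbits of components belong to each type. Nor do we decide whether the varieties in (3) are always components.

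All three theorems rest on Theorem \ref{Gate}. It says that a component determines a rational facet $f$, and that every rational alcove is joined to the generic point of the component by a minimal gallery through $f$. To prove it, we project the component to the flag variety at each rational facet and study this projection with the Lang map. The Lang map plays here the role that the strata models play in \cite{HLS,ZZ}. Relative positions to all rational alcoves were first used by Chen--Viehmann \cite{CV} and G\"ortz \cite{Go}, in order to define stratifications.

\section{Basic loci and buildings}

\subsection{Preliminaries}
Let $G$ be as in \S\ref{Results}. We assume that $b$ is basic, except in the proof of Theorem \ref{ThmB}(2). All varieties are perfect schemes over $\bar k$, as in \cite{Zhu,BS}. A property holds for the \emph{generic} point of an irreducible variety if it holds on a dense open subset.

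Let $H\subset G(\br F_0)$ be the kernel of the Kottwitz map, and let $\calB$ be the reduced building of $G$ over $\br F_0$. Fix a $\sigma$-stable alcove $\fa$. Let $(W,S)$ be the affine Weyl group and $W\rtimes\Omega$ the Iwahori--Weyl group. Let $\Sigma$ be the reduced root system of $W$, so that a root $\alpha$ changes by $1$ between consecutive $\alpha$-walls. We write $\Ch$ for the set of alcoves, $\delta:\Ch\times\Ch\to W$ for the relative position, and $d=\ell\circ\delta$ for the gallery distance.

For a facet $x$ we use the following notation.
\begin{itemize}
\item $S_x\subset S$ is its type, and $W_x=\langle S_x\rangle$.
\item $H_x$ is its stabilizer in $H$, a parahoric subgroup with reductive quotient $\bar G_x$.
\item $\Fl_x=H/H_x$ is the ind-projective variety of facets of the same type.
\item $R(x)$, the \emph{residue} of $x$, is the set of alcoves having $x$ as a face. It is the flag variety of $\bar G_x$.
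\end{itemize}

We need three standard facts; see \cite[\S5.3]{AB} for the first two and \cite[\S7.7]{KP} for the third.
\begin{enumerate}
\item[(B1)] Each alcove $c$ has a projection $\pr_x(c)\in R(x)$, and for all $c'\in R(x)$ we have $d(c',c)=d(c',\pr_xc)+d(\pr_xc,c)$.
\item[(B2)] For two facets $e,f$, the set $\pr_e(R(f))$ is a residue, and $\pr_f$ is injective on it.
\item[(B3)] The group $H_x\cap H_{x'}$ is generated by the parahoric subgroup of a maximal torus and the affine root groups fixing $x$ and $x'$. In particular it is connected. For an alcove $c$, the group $H_x\cap H_c$ maps onto the Borel subgroup of $\bar G_x$ fixing $\pr_x(c)$. The kernel is connected and pro-unipotent, so this map has a section as a morphism of varieties.
\end{enumerate}

Put $\varphi=b\sigma$. It acts on $\calB$, and by conjugation on $H$, as the Frobenius of the inner form $J$. Put $J^0=H^\varphi$. A facet is \emph{rational} if it is $\varphi$-stable. The map $f\mapsto P_f:=H_f^\varphi$ is a bijection from rational facets to parahoric subgroups of $J(F_0)$.

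Since $G_{\rm ad}$ is simple, each $\varphi$-orbit in $S$ meets every connected component of the Dynkin diagram. Hence every proper $\varphi$-stable subset of $S$ is the type of a facet. We call $f$ a \emph{rational vertex} if $S\setminus S_f$ is a single $\varphi$-orbit. This means that $f$ gives a vertex of the building $\calB^\varphi$ of $J$, or equivalently that $P_f$ is maximal parahoric.

For $w\in W$ put
\[
X_w=\{c\in\Ch\mid \delta(c,\varphi c)=w\},\qquad X_{\leq w}=\bigcup_{w'\leq w}X_{w'}.
\]
Let $\beta\in\Omega$ be the element with ${\rm Adm}(\mu)\subset W\beta$. After $\sigma$-conjugation we have $b\in H\beta$. For $\lambda$ in the Weyl orbit of $\mu$, write $v_\lambda\beta$ for the longest element of $W_Kt^\lambda W_K$.

The map $g\mapsto g\fa$ identifies the connected component of the affine flag variety indexed by $\omega\in\Omega$ with $\Ch$. The preimage of $X(\mu,b)_K$ meets this component only if $\sigma(\omega)=\omega$. In that case, after replacing $K$ by $\omega K\omega^{-1}$, the intersection is
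\begin{equation}\label{Union}
\bigcup_\lambda X_{\leq v_\lambda}.
\end{equation}
The map to level $K$ is a flag bundle. An element of $J(F_0)$ which preserves a connected component of the affine flag variety lies in $J^0$. So Theorems \ref{ThmA} and \ref{ThmB} are statements about the stabilizers in $J^0$ of the components of \eqref{Union}. From now on all stabilizers are taken in $J^0$.

\subsection{Deligne--Lusztig varieties}\label{DL}
Let $e$ be a rational facet and $u\in W_e$. Then $X_e(u):=X_u\cap R(e)$ is a classical Deligne--Lusztig variety for $\bar G_e$. It has pure dimension $\ell(u)$, and its closure is the union of the $X_e(u')$ with $u'\leq u$.

By \cite{BR}, the irreducible components of $X_e(u)$ are the varieties $X_{e'}(u)$. Here $e'$ runs over the rational facets which have $e$ as a face and whose type is the smallest $\varphi$-stable set containing the support of $u$. The stabilizer of $X_{e'}(u)$ in $\bar G_e^\varphi$ is the image of $P_{e'}$.

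\begin{Lemma}[Zhou--Zhu]\label{Parahoric}
The stabilizer of an irreducible component of $X_w$ is $P_f$ for a unique rational facet $f$.
\end{Lemma}
\begin{proof}
We recall the argument of \cite[\S3.1]{ZhZh}. The statement depends only on $J_{\rm ad}$, so we may assume that $G$ is adjoint and quasi-split. By Deligne--Lusztig reduction \cite[Proposition 3.3.1]{HZZ} and by \cite{HN}, $X_w$ is a finite union of $J^0$-stable locally closed subsets of the following form. Each is an equivariant iterated $\mathbb A^1$- or $\mathbb G_m$-bundle over some $X_{w'}$, where $w'$ has minimal length in its twisted conjugacy class.

By \cite[Theorem 4.8]{He}, $X_{w'}$ is empty or induced from a classical Deligne--Lusztig variety of a parahoric subgroup; see also \cite[\S2]{HNY}. The components of $X_{w'}$ therefore have parahoric stabilizers, and so do those of the bundles over it.
\end{proof}

We call $f$ \emph{the facet of} the component.

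\subsection{Equivariant models}
The following notion covers the special fibers of local models and of splitting models.

\begin{Definition}{\rm
Let $x_0$ be a facet. A \emph{model of level $x_0$} is a variety $\M$ with an action of $H_{x_0}$ through a quotient of finite type, together with an equivariant morphism $\M\to\Fl_{\varphi x_0}$. Its \emph{basic locus} $X(\M)$ is the pullback of
\[
H\times^{H_{x_0}}\M\longrightarrow \Fl_{x_0}\times\Fl_{\varphi x_0}
\]
along the map $x\mapsto(x,\varphi x)$.
}\end{Definition}

The group $J^0$ acts on $X(\M)$. For example, each $H_{x_0}$-orbit $O\subset\Fl_{\varphi x_0}$ is a model, and $X(O)$ is the set of $x\in\Fl_{x_0}$ for which $(x,\varphi x)$ has relative position $O$.

\begin{Lemma}\label{Models}
Let $Z$ be an irreducible component of $X(\M)$. There are an orbit $O$ and an irreducible component $Z_1$ of $X(O)$ such that a dense open subset of $Z$ maps onto $Z_1$. The preimage of $Z_1$ in $\Ch$ contains an irreducible component $Z_2$ of some $X_w$ as a dense open subset. The stabilizers of $Z$, $Z_1$ and $Z_2$ are equal.
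\end{Lemma}
\begin{proof}
Only finitely many orbits meet the image of $\M$. So a dense open subset of $Z$ lies over $X(O)$ for one orbit $O$. By (B3) the isotropy groups of $O$ are connected. Hence each irreducible component $\M_i$ of the preimage of $O$ in $\M$ is a homogeneous bundle over $O$ with irreducible fibers.

The map $X(\M_i)\to X(O)$ is then open and surjective with irreducible fibers. So the components of $X(\M_i)$ are the preimages of those of $X(O)$, and they have the same stabilizers. This gives $Z_1$. Finally, $\Ch\to\Fl_{x_0}$ is a flag bundle, and the preimage of $X(O)$ is a finite union of varieties $X_w$. This gives $Z_2$.
\end{proof}

In particular, every component of $X(\M)$ has a facet.

\section{Local properties of irreducible components}

\subsection{Projection to a residue}
The next proposition computes the stabilizer of a component as it is seen from an arbitrary rational facet.

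\begin{Proposition}\label{Local}
Let $Z$ be an irreducible component of $X_w$ with facet $f$, and let $e$ be any rational facet. Then $\pr_e$ maps a dense open subset of $Z$ onto an irreducible component $D$ of some $X_e(u)$. The image of $P_f\cap P_e$ in $\bar G_e^\varphi$ is the stabilizer of $D$.
\end{Proposition}
\begin{proof}
Choose $c_0\in Z$ such that $Z\cap H_ec_0$ is dense and open in $Z$. Let $\calG$ be the quotient of $H_e$ by a $\varphi$-stable congruence subgroup which fixes $c_0$. It is a connected group of finite type, and $P_e\to\calG^\varphi$ is surjective by Lang's theorem. Write $g\mapsto\bar g$ for the map $\calG\to\bar G_e$. Let $\calK\subset\calG$ be the stabilizer of $c_0$. By (B3) it is connected, and its image is the Borel subgroup $B$ fixing $\pr_e(c_0)$.

Let $L(g)=g^{-1}\varphi(g)$ be the Lang map of $\calG$, and let $\bar L$ be that of $\bar G_e$. Put
\[
Y=\{g\in\calG\mid\delta(c_0,g\varphi c_0)=w\}.
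\]
Then $gc_0\in X_w$ if and only if $L(g)\in Y$. Since $\calK$ is connected, $\tilde Z=\{g\mid gc_0\in Z\}$ is an irreducible component of $L^{-1}(Y)$. Since $L$ is finite \'etale, $Y_1=L(\tilde Z)$ is an irreducible component of $Y$.

The connected group $\calK\times\varphi(\calK)$ acts on $Y$ by left and right multiplication, so it preserves $Y_1$. Hence the image of $Y_1$ in $\bar G_e$ contains a dense open double coset $\Theta=B\bar y\,\varphi(B)$. Let $Y^\circ\subset Y_1$ be the set of normal points of $Y_1$ which map to $\Theta$. It is dense, open and stable under $\calK\times\varphi(\calK)$.

We claim that $Y^\circ\to\Theta$ has a section $\theta$. Take $y\in Y^\circ$. By the Bruhat decomposition, the map $B\times\varphi(B)\to\Theta$, $(b_1,b_2)\mapsto b_1\bar yb_2$, has a section. By (B3), so do $\calK\to B$ and $\varphi(\calK)\to\varphi(B)$. Together they give $\theta:\Theta\to\calK y\varphi(\calK)\subset Y^\circ$.

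The scheme $L^{-1}(Y^\circ)$ is normal, so $Z^\circ=\tilde Z\cap L^{-1}(Y^\circ)$ is one of its connected components. Its image in $\bar G_e$ lies in a connected component $\bar Z$ of $\bar L^{-1}(\Theta)$. Put $T=Z^\circ\times_{Y^\circ,\theta}\Theta$. Then $T\to\bar Z$ is a morphism of non-empty finite \'etale $\Theta$-schemes with connected target. It is therefore surjective.

The map $\bar g\mapsto\bar g\,\pr_e(c_0)$ makes $\bar L^{-1}(\Theta)$ a $B$-torsor over some $X_e(u)$. So $\bar Z$ is the preimage of an irreducible component $D$ of $X_e(u)$, and $\pr_e(Z^\circ c_0)=D$. This proves the first assertion. It also shows that $P_f\cap P_e$ stabilizes $D$.

Conversely, let $\bar\gamma\in\bar G_e^\varphi$ stabilize $D$, and hence $\bar Z$. Choose $g,g'\in T$ with $\bar g'=\bar\gamma\bar g$. Then
\[
L(g')=\theta(\bar L(\bar g'))=\theta(\bar L(\bar g))=L(g).
\]
Thus $\gamma=g'g^{-1}$ lies in $\calG^\varphi$ and lifts $\bar\gamma$. The connected components $\gamma Z^\circ$ and $Z^\circ$ of $L^{-1}(Y^\circ)$ meet, so they are equal. Any lift of $\gamma$ to $P_e$ therefore stabilizes $Z$, and so lies in $P_f$.
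\end{proof}

\subsection{The gate property}

\begin{Theorem}\label{Gate}
Let $Z$ be an irreducible component of $X_w$ with facet $f$, and let $a\in R(f)$ be a rational alcove.
\begin{enumerate}
\item If $f$ is not a rational vertex, then $Z\subset R(f)$. In particular $w\in W_f$.
\item For generic $c\in Z$, the alcove $\pr_f(c)$ is opposite to $a$ in $R(f)$.
\item Let $a'$ be a rational alcove with $\pr_f(a')=a$. For generic $c\in Z$,
\[
d(a',c)=d(a',a)+d(a,c).
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
First let $e$ be a rational face of $f$, and let $D=X_{e'}(u)$ be as in Proposition \ref{Local}. The subgroups $P_f$ and $P_{e'}$ of $P_e$ have the same image in $\bar G_e^\varphi$, and both contain the kernel of $P_e\to\bar G_e^\varphi$. Hence $e'=f$. So for generic $c$ we have $\pr_e(c)\in R(f)$, which gives
\begin{equation}\label{SameProj}
\pr_e(c)=\pr_f(c).
\end{equation}

(1). Assume that $S\setminus S_f$ contains at least two $\varphi$-orbits. Then every $s\in S$ lies in $S_e$ for some rational face $e$ of $f$. By \eqref{SameProj} and (B1), the element $\delta(\pr_fc,c)$ has no left descent. So it is trivial, and $c\in R(f)$. Since $R(f)$ is closed, $Z\subset R(f)$.

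(2). Take $e=f$. Then $D=X_f(u)$, so the closure of $D$ contains all rational alcoves of $R(f)$. One of them is opposite to $a$, and being opposite to $a$ is an open condition.

(3). We use induction on $d(a',a)$, and may assume $a'\neq a$. The element $\delta(a',a)$ is fixed by $\varphi$, so its set of left descents contains a whole $\varphi$-orbit. Let $e$ be the face of $a'$ whose type is this orbit, and put $a''=\pr_e(a)$. Then $e$ and $a''$ are rational and $a''\neq a'$. The alcove $a''$ lies on a minimal gallery from $a'$ to $a$, and so $\pr_f(a'')=a$.

By (B2), $\pr_e(R(f))$ is a $\varphi$-stable residue in $R(e)$ containing $a''$. Since $S_e$ is a single orbit, it is either $\{a''\}$ or $R(e)$. It is not $R(e)$, because $\pr_f(a')=\pr_f(a'')$. Hence $P_f\cap P_e$ fixes $a''$.

By Proposition \ref{Local}, the stabilizer in $\bar G_e^\varphi$ of the component $D\subset R(e)$ fixes $a''$. As $S_e$ is a single orbit, either this stabilizer is $\bar G_e^\varphi$, or $D$ is one rational alcove. The group $\bar G_e^\varphi$ fixes no rational alcove, and the stabilizer of a rational alcove fixes no other one. Therefore $D=\{a''\}$. By (B1) and induction, a generic $c$ satisfies
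\[
d(a',c)=d(a',a'')+d(a'',c)=d(a',a'')+d(a'',a)+d(a,c)=d(a',a)+d(a,c).\qedhere
\]
\end{proof}

We now translate this into a statement about walls. Let $f$ be a rational facet and $a\in R(f)$ a rational alcove. Choose a $\varphi$-stable apartment $A\supset a$ such that $A^\varphi$ is an apartment of $\calB^\varphi$. Let $\rho:\calB\to A$ be the retraction centered at $a$; its fibers are the $H_a$-orbits. The walls containing $f$ cut $A$ into open cones, and we let $\calC$ be the one containing $a$. We call a root $\alpha\in\Sigma$ \emph{transverse} if it is unbounded both above and below on $\calC\cap A^\varphi$.

\begin{Corollary}\label{Walls}
Let $\M$ be a model of level $x_0$, and let $Z$ be an irreducible component of $X(\M)$ with facet $f$. Let $x\in\Fl_{x_0}$ be the image of a generic point of $Z$.
\begin{enumerate}
\item If $f$ is not a rational vertex, then $f$ is a face of $x$.
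\item The facet $\rho(x)$ lies in the closure of the cone opposite to $\calC$.
\item If $\alpha$ is transverse, then $\rho(x)$ lies strictly between the two consecutive $\alpha$-walls that enclose $a$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Apply Theorem \ref{Gate} to the component $Z_2$ of Lemma \ref{Models}. In case (1) we get $R(x)\subset R(f)$, so $f$ is a face of $x$. Part (2) follows from Theorem \ref{Gate}(2), since $H_a$ fixes $f$.

For (3), let $c\in R(x)$ be generic. Then $\delta(a,c)$ is the longest element of its $W_{x_0}$-coset. So every wall containing $\rho(x)$ separates $a$ from $\rho(c)$. If (3) failed, some $\alpha$-wall would therefore separate $a$ from $\rho(c)$.

Since $\alpha$ is transverse, there is a point of $\calC\cap A^\varphi$ beyond this wall. We can choose it on no wall, because $A^\varphi$ meets $a$. The alcove $a'$ containing this point is rational, and $\pr_f(a')=a$. One wall now separates both $a'$ and $\rho(c)$ from $a$. Hence the lengths of $\delta(a',a)$ and $\delta(a,c)$ do not add in their product. This contradicts Theorem \ref{Gate}(3).
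\end{proof}

\section{Stabilizers of irreducible components}

\subsection{Maximality}

\begin{proof}[Proof of Theorem \ref{ThmA}]
A component of \eqref{Union} is the closure of a component $Z$ of some $X_w$ with $w\leq v_\lambda$. Suppose that its facet $f$ is not a rational vertex. By Theorem \ref{Gate}(1), $w\in W_f$ and $Z\subset X_f(w)$.

We first show that $v_\lambda\notin W_f$. Otherwise $t^\lambda\beta^{-1}\leq v_\lambda$ would also lie in $W_f$, and would fix the face $f_0$ of $\fa$ of type $S_f$. The translation $t^\lambda$ would then carry the face $\beta^{-1}f_0$ of $\fa$ to the face $f_0$. Since $\mu$ is non-central, $\lambda$ is non-zero in some irreducible factor of the apartment. In this factor $\fa$ is a simplex, and $f_0$ has positive dimension because $S\setminus S_f$ contains two $\varphi$-orbits. But the vertices of a simplex are affinely independent, so no non-zero translation carries a face of positive dimension to a face. This proves the claim.

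Now write $w$ as a reduced subword of a reduced word for $v_\lambda$. Add to this subword one letter $s\notin S_f$ of the word. We obtain
\[
w'=w_1sw_2\leq v_\lambda,\qquad w=w_1w_2,\qquad w_1,w_2\in W_f.
\]
The reflection $w^{-1}w'=w_2^{-1}sw_2$ is not in $W_f$, so $w'>w$. Let $e$ be the face of $f$ whose type is the union of $S_f$ and the orbit of $s$. It exists because $f$ is not a rational vertex, and $w'\in W_e$.

The closure of $X_e(w')$ contains $Z$ and is contained in \eqref{Union}. It has pure dimension $\ell(w')>\ell(w)\geq\dim Z$. So the closure of $Z$ is not a component of \eqref{Union}, a contradiction.
\end{proof}

\subsection{Special level}

\begin{Proposition}\label{Special}
Let $x_0$ be a special vertex of $\calB$ and let $\M$ be a model of level $x_0$. Then the stabilizer of every irreducible component of $X(\M)$ is a special parahoric subgroup of $J(F_0)$.
\end{Proposition}
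\begin{proof}
A vertex of $\calB$ has no proper face. So by Corollary \ref{Walls}(1) the facet $f$ is a rational vertex. Let $y\in A^\varphi$ be the corresponding point. The walls of $A^\varphi$ are the traces of the walls of $A$ \cite[\S1.10]{Ti}.

Suppose that $y$ is not special in $A^\varphi$. Then there is a root $\alpha$, non-constant on $A^\varphi$, such that the hyperplane $\alpha=\alpha(y)$ of $A^\varphi$ is not a wall. This hyperplane cuts one of the open cones defined by the walls through $y$. The group $W_f^\varphi$ permutes these cones transitively, so we may assume that it cuts $\calC\cap A^\varphi$. Then $\alpha$ is transverse. But the special vertex $\rho(x)$ lies on an $\alpha$-wall, which contradicts Corollary \ref{Walls}(3).
\end{proof}

\subsection{Regular cocharacters}
We say that $w\in W$ \emph{passes through a special vertex} if $w=w_1w_0w_2$ with lengths adding, where $w_0$ is the longest element of $W_{z_0}$ for a special vertex $z_0$ of $\fa$. These elements form the lowest two-sided cell \cite{Shi}. We include the proof of the case that we need.

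\begin{Lemma}\label{Cell}
If $\mu$ is regular, every $v_\lambda$ passes through a special vertex.
\end{Lemma}
\begin{proof}
The element $v_\lambda$ is obtained from $t^\lambda\beta^{-1}$ by length-increasing multiplications with simple reflections. So it suffices to treat $t^\lambda\beta^{-1}=\delta(\fa,t^\lambda\fa)$.

Call a root positive if it increases under the translation $t^\lambda$; it then increases by at least $1$. For each simple root $\alpha$, take the first $\alpha$-wall above $\fa$. These walls meet in a special vertex $z$. For every positive root $\alpha$ we have $\alpha<\alpha(z)$ on $\fa$ and $\alpha>\alpha(z)$ on $t^\lambda\fa$. Hence $\pr_z(\fa)$ and $\pr_z(t^\lambda\fa)$ are opposite. Moreover, the concatenation of minimal galleries joining $\fa$, $\pr_z(\fa)$, $\pr_z(t^\lambda\fa)$ and $t^\lambda\fa$ crosses no wall twice, so it is minimal.
\end{proof}

The next lemma is a form of the cyclic shift of Deligne and Lusztig. It changes the level.

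\begin{Lemma}\label{Shift}
If $w=w_1w_0w_2$ is as above, there is a model $\M$ of level $z_0$ with a proper surjective $J^0$-equivariant map $X(\M)\to X_{\leq w}$.
\end{Lemma}
\begin{proof}
Let $\tilde X$ be the variety of triples of alcoves $(c,c_1,c_2)$ with
\[
\delta(c,c_1)\leq w_1,\qquad\delta(c_1,c_2)\leq w_0,\qquad\delta(c_2,\varphi c)\leq w_2.
\]
The first projection $\tilde X\to X_{\leq w}$ is proper and surjective. The middle condition says only that $c_1$ and $c_2$ share a vertex $z$ of the type of $z_0$. Put
\[
\M=\{(c_2,c',c_1')\mid c_2\in R(z_0),\ \delta(c_2,c')\leq w_2,\ \delta(c',c_1')\leq\varphi(w_1)\},
\]
and map $\M$ to $\Fl_{\varphi z_0}$ by taking the corresponding vertex of $c_1'$. Since $\varphi$ is an automorphism of the perfect ind-scheme $\Ch$, the map $(c,c_1,c_2)\mapsto(z;c_2,\varphi c,\varphi c_1)$ is an isomorphism $\tilde X\simeq X(\M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
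A component $Z$ of \eqref{Union} is a component of some $X_{\leq v_\lambda}$. By Lemmas \ref{Cell} and \ref{Shift}, it is the image of a component $\tilde Z$ of $X(\M)$, where the level of $\M$ is a special vertex $z_0$. The stabilizer of $Z$ contains that of $\tilde Z$.

(1). The stabilizer of $\tilde Z$ is special by Proposition \ref{Special}, and that of $Z$ is parahoric by Lemma \ref{Parahoric}. Hence they are equal.

(2). The description \eqref{Union} and Lemmas \ref{Models}, \ref{Cell} and \ref{Shift} do not use that $b$ is basic. So $\tilde Z$ has the same stabilizer as a component of some $X(O)\subset\Fl_{z_0}$. Since $G$ is adjoint and unramified, $\Fl_{z_0}$ is a connected component of the affine Grassmannian. Thus $X(O)$ is open and closed in an affine Deligne--Lusztig variety $X_\nu(b)$ of hyperspecial level.

This variety is equidimensional by \cite{Ta}. Its top-dimensional components have very special stabilizers by \cite[Theorem A]{HZZ}. The stabilizer of $Z$ is parahoric by \cite[\S3.1]{ZhZh}, and we conclude as in (1).
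\end{proof}

\begin{Remark}{\rm
For basic $b$, the proofs also apply to a single $X_w$. If $w$ lies in no proper $\varphi$-stable standard parabolic subgroup, all components of $X_w$ have maximal parahoric stabilizers. If $w$ lies in the lowest two-sided cell, they all have special stabilizers.
}\end{Remark}

\section{Unitary splitting Rapoport--Zink spaces}

\subsection{Lattices}\label{Lattices}
Let $\pi$ be a uniformizer of $F$ with $\pi^2=\pi_0\in F_0$. The space $\calN^\spl$ is defined as in \cite[\S2.2]{ZZ}, except that the summand ${\rm Fil}^0(X)$ of the Hodge filtration now has rank $s$. The splitting conditions are unchanged:
\[
(\iota(\pi)+\pi)\,{\rm Fil}(X)\subset{\rm Fil}^0(X),\qquad(\iota(\pi)-\pi)\,{\rm Fil}^0(X)=0.
\]
Let $N=C\otimes_F\br F$ be the rational Dieudonn\'e module of the framing object, with $\tau=1\otimes\sigma$. We write $(\ ,\ )$ for the hermitian form, linear in the first variable, and $M^\sharp$ for the dual of a lattice $M$. A vertex lattice of type $2h$ satisfies $\pi M^\sharp\subset M\subset M^\sharp$ with $M^\sharp/M$ of length $2h$.

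The Dieudonn\'e module of a point is a vertex lattice $M\subset N$ of type $2h$, and its Hodge filtration is $\pi\tau^{-1}M/\pi_0M$. Write ${\rm Fil}^0=\pi_0\tau^{-1}L/\pi_0M$. As in \cite[\S2.2]{ZZ} and \cite[\S3.2]{Zhu}, Dieudonn\'e theory identifies the perfection of $\calN^\spl_{\rm red}$ with the variety of pairs $(M,L)$ such that
\begin{equation}\label{SplCond}
M+M'\subset L\subset\pi^{-1}(M\cap M'),\qquad{\rm length}(L/M)=s,
\end{equation}
where $M'=\tau M$.

We apply the previous sections with $G=J={\rm U}(C)$, $b=1$ and $\varphi=\tau$. As $h<n/2$, the vertex lattices of type $2h$ form a single variety $\Fl_{x_0}$. Fix one of them, $M$. The pairs $(M',L)$ satisfying \eqref{SplCond}, with $M'$ any vertex lattice of type $2h$, form a model $\M^\spl$. The variety above is $X(\M^\spl)$.

Let $X_{=r}$ (resp.\ $X_{\leq r}$) be the variety of $M\in\Fl_{x_0}$ such that $\pi M\subset\tau M\subset\pi^{-1}M$ and $M/(M\cap\tau M)$ has length $r$ (resp.\ at most $r$). These conditions are equivalent to the same conditions on $M^\sharp$. The image of $X(\M^\spl)$ is $X_{\leq s}$. Over $X_{=r}$ it is a bundle with fiber $\Gr(s-r,n-2r)$.

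For a vertex lattice $M$ define a chain by
\[
M_0=M,\qquad M_1=M^\sharp,\qquad M_{j+2}=\pi^{-1}M_j.
\]
Then $M_j^\sharp=M_{1-j}$. For a vertex lattice $\Lambda\subset C$ of type $2t$, we write $\Lambda_j$ for the chain of $\Lambda\otimes O_{\br F}$, and $\gr_j=\Lambda_j/\Lambda_{j-1}$. The space $\gr_j$ is symplectic of dimension $2t$ for odd $j$, and orthogonal of dimension $n-2t$ for even $j$. The hermitian form modulo $\pi$ pairs $\gr_j$ perfectly with $\gr_{-j}$.

Put $m=\lfloor n/2\rfloor$. Choose mutually orthogonal hyperbolic pairs $e_i,e_{-i}$ in $C$, for $1\leq i\leq m'$. If $n$ is odd, complete them by a vector $e_0$ of unit length. If $n=2m'+2$, complete them by a hyperbolic pair $e_m,e_{-m}$ in $N$ which $\tau$ interchanges up to units.

This basis defines an apartment $A=\mathbb R^m$. Its walls are $u_i\pm u_{i'}\in\ZZ$, together with $u_i\in\frac12\ZZ$ if $n$ is odd and $u_i\in\frac12+\ZZ$ if $n$ is even. We have $A^\tau=A$ unless $n=2m'+2$, in which case $A^\tau=\{u_m=0\}$. A point $u\in(\frac12\ZZ)^m$ corresponds to the vertex lattice spanned by the vectors $\pi^{\lceil\mp u_i\rceil}e_{\pm i}$, together with $e_0$ if $n$ is odd. Its type is twice the number of non-integral $u_i$.

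Every vertex lattice of type less than $n$ gives a vertex of $\calB$, except those of type $n-2$, which give edges. Every rational vertex comes from a unique vertex lattice of $C$.

\subsection{The generic lattice of a component}\label{Generic}
Let $Z$ be an irreducible component of $X(\M^\spl)$ with facet $f$. A dense open subset of $Z$ is the Grassmannian bundle over an irreducible component $Z'$ of some $X_{=r}$ with $r\leq s$. The closure of $Z'$ is a component of $X_{\leq r}$.

If $r=0$, then $Z'$ is a single rational lattice, and we are in case (2) of Theorem \ref{ThmC}. Assume $r>0$. Then $f$ is a rational vertex. Indeed, otherwise $f$ has positive dimension and is a face of the generic $x\in Z'$ by Corollary \ref{Walls}(1). Since $x$ is a vertex or an edge, $x=f$ would be rational, and so $r=0$.

Let $\Lambda$ be the vertex lattice of $f$, of type $2t$. In this subsection and the next we assume
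\[
r>0,\qquad 0<t<m'.
\]
Choose the basis so that $\Lambda$ is the point $y=(\frac12,\dots,\frac12,0,\dots,0)$, with $t$ non-zero entries. If $n$ is even then $t\leq m-2$, because $f$ is a rational vertex and $t<m'$. In the coordinates $v=u-y$, take $\calC$ to be the cone
\[
v_1>\dots>v_t>0,\qquad
\begin{cases}v_{t+1}>\dots>v_m>0&(n\text{ odd}),\\ v_{t+1}>\dots>v_{m-1}>|v_m|&(n\text{ even}).\end{cases}
\]
Let $M$ be a generic point of $Z'$, and put $M'=\tau M$. Then $M$ is the image of a point $y+v\in A$ under an element $\gamma\in H_a$.

\begin{Lemma}\label{Half}
We have $n>2m'$, $v_1=\dots=v_{m'}=-\frac12$ and $|v_m|\leq\frac12$.
\end{Lemma}
\begin{proof}
For $i\leq t<i'\leq m'$ the root $v_i-v_{i'}$ is transverse, and its walls are $v_i-v_{i'}\in\frac12+\ZZ$. Corollary \ref{Walls}(3) gives $|v_i-v_{i'}|<\frac12$, so $v_i=v_{i'}$. Together with Corollary \ref{Walls}(2), this gives
\[
v_1=\dots=v_{m'}=-\kappa/2,\qquad |v_m|\leq\kappa/2
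\]
for an integer $\kappa\geq0$. As $r>0$, we have $\kappa>0$. If $n=2m'$, the root $v_m$ is also transverse, which forces $v_m=0$ and $\kappa=0$. Hence $n>2m'$.

We have $\Lambda_{j-\kappa}\subset M_j\subset\Lambda_{j+\kappa}$. Let $V_j$ be the image of $M_{j-\kappa}$ in $\gr_j$. For odd $j$ it is the Lagrangian spanned by multiples of the $\gamma e_{-i}$ with $i\leq t$. It is then also the image of $M_l\cap\Lambda_j$ for every $l$ with $j-\kappa\leq l<j+\kappa$. Moreover,
\begin{equation}\label{NonRational}
\tau V_j\neq V_j\qquad(j\text{ odd}).
\end{equation}
Indeed, otherwise $V_j$ would be constant on a dense open subset of $Z'$. It would then be stable under $P_f$, which acts on $\gr_j$ through ${\rm Sp}_{2t}(k)$.

If $\kappa\geq2$, the inclusion $M'_{j-\kappa}\subset M_{j-\kappa+2}\cap\Lambda_j$ gives $\tau V_j\subset V_j$ for odd $j$. This contradicts \eqref{NonRational}, so $\kappa=1$.
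\end{proof}

We record what the lemma says about lattices. For all $j$,
\begin{equation}\label{Sandwich}
\Lambda_{j-1}\subset M_j\subset\Lambda_{j+1}.
\end{equation}
The image $V_j$ of $M_{j-1}$ in $\gr_j$ is isotropic, and the image of $M_j\cap\Lambda_j$ is $V_j^\perp$. Counting the non-integral coordinates of $y+v$, we find
\begin{equation}\label{Dims}
\dim V_j=t\ \ (j\text{ odd}),\qquad\dim V_j=h\ \ (j\text{ even}),\qquad t+h\in\{m',m\}.
\end{equation}

\subsection{A deformation}
We now use that the closure of $Z'$ is a component of $X_{\leq r}$.

\begin{Proposition}\label{Opposite}
For all $j$ we have $\tau V_j\cap V_j^\perp=0$.
\end{Proposition}
\begin{proof}
We treat even $j$ first and odd $j$ afterwards. Let $E\subset N$ be the span of $e_1,\dots,e_t$ if $j$ is even, and of $e_{t+1},\dots,e_{m'}$ if $j$ is odd. It is isotropic and $\tau$-stable. Its image in $\gr_l$ is zero when $l\equiv j\pmod 2$. For the other $l$, its image is stable under $H_a$ and meets $V_l^\perp$ trivially. Hence
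\begin{equation}\label{OnE}
M_l\cap E=\Lambda_{l-1}\cap E=M'_l\cap E\qquad\text{for all }l.
\end{equation}
Suppose that $\tau V_j\cap V_j^\perp\neq0$. We will construct a curve in $X_{\leq r}$ through $M$ which leaves the closure of $Z'$.

\emph{Step 1: two vectors.} Lift a non-zero element of $\tau V_j\cap V_j^\perp$ to $\eta\in M'_{j-1}$. By \eqref{Sandwich}, $\eta\in M_j$. The vector $\eta$ pairs integrally with
\[
\Lambda_{1-j}\cap E=\Lambda_{2-j}\cap E=M'_{3-j}\cap E,
\]
which is a direct summand of $M'_{3-j}=(M'_{j-2})^\sharp$. So after changing $\eta$ by an element of $M'_{j-2}\subset\Lambda_{j-1}$, we may assume $\eta\in E^\perp$.

Next choose $\xi\in\Lambda_{1-j}\cap E$ whose image in $\gr_{1-j}$ is non-zero and orthogonal to $V_{j-1}\cap\tau V_{j-1}$. For even $j$ this is possible because the intersection has dimension less than $t$, by \eqref{NonRational}. For odd $j$ it is possible because the intersection is zero, by the even case.

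Put $Q=M_{j-2}\cap M'_{j-2}$. Then
\begin{equation}\label{Vals}
\begin{gathered}
\pi\eta\in Q,\qquad\pi^{2-j}\xi\in\Lambda_{j-3}\subset Q,\\
(Q,\xi)\subset\pi O_{\br F},\qquad(Q,\eta)\subset\pi^{2-j}O_{\br F},\qquad(\eta,\eta)\in\pi^{1-j}O_{\br F}.
\end{gathered}
\end{equation}
The bound on $(Q,\xi)$ holds by the choice of $\xi$. The last two bounds hold because $\eta\in M'_{j-1}=\pi^{2-j}(M'_{j-2})^\sharp$ and $\pi\eta\in Q$.

\emph{Step 2: the curve.} For $\epsilon\in\bar k$ put $\xi_\epsilon=[\epsilon]\xi$, where $[\epsilon]$ is the Teichm\"uller lift. Consider the Eichler transformation
\[
T_\epsilon(z)=z+(z,\eta)\xi_\epsilon-(z,\xi_\epsilon)\eta-\tfrac12(\eta,\eta)(z,\xi_\epsilon)\xi_\epsilon.
\]
It lies in the unipotent radical $U$ of the stabilizer of $E$ in the unitary group. By \eqref{Vals}, $T_\epsilon$ and its inverse $T_{-\epsilon}$ preserve $Q$. Hence $M_{j-2}$ and $T_\epsilon M'_{j-2}$ both lie between $Q$ and $\pi^{-1}Q$, and both contain $Q$ with colength $r$.

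The $T_\epsilon$ lie in a bounded, connected, $\tau$-stable subgroup of $U$. We divide this subgroup by a sufficiently deep congruence subgroup. In the quotient, the equation $g^{-1}\tau(g)=T_\epsilon$ defines a finite \'etale cover of the $\epsilon$-line. Let $\Gamma$ be its connected component through $(\epsilon,g)=(0,1)$. It is irreducible and maps onto the line.

For $(\epsilon,g)\in\Gamma$ we have $(gM,\tau(gM))=g(M,T_\epsilon M')$, so $gM\in X_{\leq r}$. The generic point $M$ lies on only one component of $X_{\leq r}$. Hence every $gM$ lies in the closure of $Z'$, and so satisfies the closed conditions \eqref{Sandwich}.

\emph{Step 3: a contradiction.} The space $\gr_{-j}$ is spanned by vectors of $C$ orthogonal to $E$. So there is $\zeta\in C\cap\Lambda_{-j}\cap E^\perp$ such that $(\zeta,\eta)$ is a unit. The map $\chi(g)=g\zeta-\zeta$ is a $\tau$-equivariant homomorphism $U\to E$.

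Let $(\epsilon,g)\in\Gamma$. By \eqref{Sandwich}, $\zeta$ lies in both $M_{1-j}$ and $gM_{1-j}$. Thus $\chi(g)\in M_{1-j}\cap E$, which lies in $\Lambda_{-j}$ by \eqref{OnE}. It follows that
\[
(\zeta,\eta)\xi_\epsilon=\chi(T_\epsilon)\equiv\tau\chi(g)-\chi(g)\equiv0\pmod{\Lambda_{-j}}.
\]
For $\epsilon\neq0$ this contradicts the choice of $\xi$.
\end{proof}

\begin{Corollary}\label{Schubert}
We have $r=t+h$, and the closure of $Z'$ is the Schubert variety $\overline{H_fM}$.
\end{Corollary}
\begin{proof}
By Proposition \ref{Opposite}, $V_j\cap\tau V_j=0$ for all $j$. So $M_j\cap M'_j$ lies in $\Lambda_j$, and it is the preimage of $V_j^\perp\cap\tau V_j^\perp$. Its colength in $M_j$ is therefore $\dim V_{j+1}+\dim V_j=t+h$.

The same computation applies to every point of the orbit $H_fM$ at which the conclusion of Proposition \ref{Opposite} holds. By \eqref{Sandwich}, all these points lie in $X_{=r}$. They form an irreducible open subset of the orbit which contains a dense subset of $Z'$. Since $Z'$ is a component of $X_{=r}$, the claim follows.
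\end{proof}

\subsection{The types that occur}
It remains to produce components of the three stated types. Let $O$ be an orbit in the image of $\M^\spl$, represented by points $u,u'\in A$. Let $r$ be the length of $M/(M\cap M')$ for the corresponding lattices.

\begin{Lemma}\label{Lift}
Assume $u'-u\in\{0,\pm1\}^m$. Then the preimage of any irreducible component of $X(O)$ is dense in an irreducible component of $X(\M^\spl)$.
\end{Lemma}
\begin{proof}
First let $O$ be arbitrary, and let $d_1\geq\dots\geq d_m$ be the numbers $|u_i'-u_i|$. Then $d_i\leq1$ and $\sum d_i=r$. The dimension of $O$ is the number of walls which separate $u$ from $u'$, or which contain $u$ but not $u'$. The points $u,u'$ are half-integral and lie on equally many walls. Averaging the count over the two orders of $u,u'$, we get
\[
\dim O=\sum_{\alpha\in\Sigma^+}|\alpha(u'-u)|=\sum_{i=1}^m(n+1-2i)d_i\leq r(n-r).
\]
Equality holds if $u'-u\in\{0,\pm1\}^m$. The fibers of $\M^\spl$ over $O$ have dimension
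\[
(s-r)(n-s-r)=s(n-s)-r(n-r).
\]
Hence $\dim\M^\spl=s(n-s)$.

Under our assumption, the preimage of $O$ is irreducible of this dimension. It therefore contains a non-empty invariant open subset of $\M^\spl$, and this subset meets every fiber over $O$. So the preimage of a component of $X(O)$, which is irreducible, contains a non-empty open subset of $X(\M^\spl)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
The lattice $\Lambda$ was constructed in \S\ref{Generic}. If neither (1) nor (2) holds, then $r>0$ and $0<t<m'$. Lemma \ref{Half}, \eqref{Dims} and Corollary \ref{Schubert} then give (3).

In this case $r\in\{m',m\}$, and $r$ determines $t=r-h$. It also determines $v$, up to the sign of $v_m$ when $n=2m'+2$. This sign is changed by a reflection of the anisotropic part of $C$, which fixes $\Lambda$. Since $\Lambda$ and $v$ determine $Z$, there is at most one ${\rm U}(C)(F_0)$-orbit for each value of $r$.

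Lemma \ref{Lift} with $u'=u$ shows that $t=h$ occurs. For the other two values we use the description of $X_{\leq1}$ in \cite{HLS}. If $h<m'$ and $\Lambda$ has type $2m'$, the locus $M\supset\Lambda_0$ is an irreducible component of $X_{\leq1}$. If $h>0$ and $\Lambda$ has type $0$, the same holds for the locus $M\subset\Lambda_0$.

Each of these loci has as stabilizer the parahoric subgroup of $\Lambda$. It parametrizes isotropic subspaces $V$ of $\gr_1$ (resp.\ $\gr_0$) such that $V\cap\tau V$ has codimension at most one in $V$. On its open Deligne--Lusztig stratum $V+\tau V$ is not isotropic. This means that $u'-u$ has a single non-zero entry, equal to $\pm1$. By Lemma \ref{Lift}, the values $t=m'$ and $t=0$ occur.
\end{proof}

\begin{Remark}{\rm
Let $n=2m'$ and $h=m'-1$. Then the facet of a component in case (2) of Theorem \ref{ThmC} is a rational edge. So Theorem \ref{ThmA} does not hold for every model, and the alternative in Corollary \ref{Walls}(1) is needed.
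}\end{Remark}

\end{document}
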